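\documentclass[11pt,oneside]{amsart}
\usepackage[body={5.6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{DiskThm}{Disk Theorem}
\newtheorem*{CharThm}{Characterization Theorem for Ribbons}
\newtheorem*{ThreshThm}{Threshold Theorem}
\newtheorem*{HaydenThm}{Hayden's Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\tilde T}
\newcommand{\Bd}{\partial}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Non-quasipositive subribbons of Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{INTRODUCTION; STATEMENT OF RESULTS}

Let $\T_{n,n}\subset D^4$ be the Milnor fiber of $z^n+w^n$: the part of the
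curve $\{z^n+w^n=\varepsilon\}$, for small $\varepsilon\ne0$, that lies in the
unit ball of $\C^2$. It is the push-in of the fiber surface
$T_{n,n}\subset S^3$ of the $(n,n)$ torus link. Rudolph \cite{R92} proved that
the quasipositive Seifert surfaces are exactly the full (that is,
$\pi_1$-injective) subsurfaces of the surfaces $T_{n,n}$. He conjectured that,
likewise, the quasipositive ribbons are exactly the subribbons of the surfaces
$\T_{n,n}$. The conjecture fails, by an unbounded amount, already for disks in
the annulus $\T_{2,2}$.

\begin{DiskThm}
For every $n\ge2$ and $r\ge1$, some subribbon $S$ of $\T_{n,n}$ is a disk such
that every band representation of every braid with closure $\Bd S$ has at least
$r$ negative bands. In particular, neither $S$ nor $\Bd S$ is quasipositive.
\end{DiskThm}

If extra components are allowed, positivity plays no part at all, and the
ribbons that occur can be determined for each $n$. Write $g(S)$ for the sum of
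the genera of the components of $S$, and $b_1(S)$ for its first Betti number.

\begin{CharThm}
A ribbon $S$ is a union of components of a subribbon of $\T_{n,n}$ if and only
if
\[
g(S)\le\binom{n-1}{2}\qquad\text{and}\qquad b_1(S)-g(S)\le\binom n2 .
\]
The other components can be taken to be unknotted disks. For all sufficiently
large $n$, a single unknotted disk suffices.
\end{CharThm}

That last disk cannot always be dropped, even when $S$ is itself a disk. For a
ribbon $S$ presented by disks and bands, let $S(j)$ be the result of giving
every band $j$ full twists, a twist being positive when the new crossings of the
boundary are positive.

\begin{ThreshThm}
Let $D$ be a ribbon disk, with any presentation.
\begin{enumerate}
\item[(i)] If the Alexander polynomial of $\Bd D$ vanishes at a root of unity,
then for all sufficiently negative $j$ the disk $D(j)$ is not a subribbon of any
$\T_{n,n}$.
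\item[(ii)] If $D$ is the standard ribbon disk for $J\mathbin{\#}-J$, where $J$
is a nontrivial positive torus knot, then $D(j)$ is a subribbon of some
$\T_{n,n}$ if and only if $j\ge0$.
\end{enumerate}
In the excluded cases, $D(j)$ is not the intersection of any non-singular
algebraic curve with any smoothly embedded ball in $\C^2$.
\end{ThreshThm}

The closest earlier result is the following \cite[\S\S1--2]{H19}.

\begin{HaydenThm}
Every ribbon is a union of components of a subribbon of the push-in of some
Seifert surface of the same topological type.
\end{HaydenThm}

For disks, this is the case $n=1$ of the characterization above. Although
\cite{H19} does not mention the conjecture, it yields disconnected
counterexamples, because the components of a quasipositive ribbon are
quasipositive. What is added here is that there are connected counterexamples,
that the Seifert surface can be prescribed, and that one extra disk is enough
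and is sometimes needed. Boileau and Orevkov \cite{BO} proved quasipositivity
for curves in strictly pseudoconvex balls. Kruzhilin and Orevkov \cite{KO}
showed that arbitrary smooth balls, with no condition on local maxima, can meet
a curve in non-quasipositive links. In dimension three, quasipositive surfaces
have also been characterized as Legendrian ribbons \cite{BI} and by sharpness of
the Bennequin inequality \cite{IS}; these results are not used below.

The terminology is that of \cite{R92}. Surfaces are smooth, compact, oriented
and nonempty, and have no closed components unless called closed. A properly
embedded surface $S\subset D^4$ is a \emph{ribbon} if, after an ambient isotopy,
the squared radius is a Morse function on $S$ with no interior local maximum. In
any such position, the part of $S$ inside a concentric ball with boundary
transverse to $S$ is a \emph{subribbon} of $S$; it is regarded as a ribbon in
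that smaller ball. Ambient isotopic ribbons are identified. A disk is
\emph{unknotted} if it is the push-in of a disk in $S^3$.

Presentations and quasipositivity are reviewed in \S\ref{ribbons}. The Disk
Theorem is proved in \S\ref{disks}. The moves studied in \S\ref{passes} give the
Characterization Theorem for Ribbons in \S\ref{char}, and the Threshold Theorem
is proved in \S\ref{covers}. What remains open is described in \S\ref{open}.

\begin{remark}
The hypothesis $n\ge2$ in the Disk Theorem is necessary: by \cite{Go}, a disk
which is a subribbon of $\T_{1,1}$ has unknotted boundary.
\end{remark}

\section{RIBBONS, BANDS, AND TWISTS}\label{ribbons}

Write $S'\preceq S$ if $S'$ is a subribbon of $S$. Equivalently, $S=S'\cup C$
for a cobordism $C$ without local maxima in an outer collar $S^3\times[0,1]$.
This relation is transitive. To identify two ribbons it is enough to find an
orientation-preserving diffeomorphism of pairs. Indeed, by Cerf's theorem such a
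diffeomorphism of $D^4$ is isotopic to one which is the identity near $S^3$, and
then, by shrinking its support, to one supported away from the surface.

A \emph{band} on an oriented link is an embedded square which meets the link in
two opposite sides, its \emph{feet}, compatibly with the orientation. The other
two sides are its \emph{edges}. A \emph{positive} (resp., \emph{negative})
\emph{twist} is a full twist of the band in which the edges cross positively
(resp., negatively). As the edges run in opposite directions, negative twists
are the right-handed ones. If $b$ is a band on $\Bd S$, then $S\cup b$ denotes
the ribbon obtained by adding the corresponding saddle in an outer collar.

A \emph{presentation} $(U,\bb)$ consists of an oriented unlink $U$ and a finite
set $\bb$ of disjoint bands on $U$. It presents the ribbon $R(U,\bb)$ obtained
by attaching these bands to the push-ins of disjoint disks spanning $U$. Every
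ribbon has a presentation, and the following facts are standard (cf.\
\cite[\S6.2]{GS}).
\begin{enumerate}
\item\label{order} Disjoint bands can be attached in any order. So deleting
bands from a presentation gives a subribbon.
\item\label{components} A union of components of $U\cup\bb$ presents the
corresponding union of components of $R(U,\bb)$.
\item\label{seifert} A decomposition of a Seifert surface $F$ into $0$- and
$1$-handles gives a presentation of its push-in $\tilde F$.
\item\label{cancel} Suppose that a component $\mu$ of $U$ bounds a disk $E$
missing the rest of $U$, and that $c\in\bb$ joins $\mu$ to another component and
meets $E$ only in a foot. Then surgery along $c$ turns $U$ into an unlink $U_c$,
and $R(U,\bb)=R(U_c,\bb\setminus\{c\})$. The other bands may pierce $E$ or have
feet on $\mu$.
\end{enumerate}

A \emph{band representation} in the braid group $B_m$ is a sequence
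$\qq=(q(1),\dots,q(k))$ of conjugates of the generators $\sigma_i$
(\emph{positive bands}) and of their inverses (\emph{negative bands}). We use
the following from \cite{R83}. The closure of $q(1)\cdots q(k)$ bounds a ribbon
$S(\qq)$, presented by $m$ parallel vertical disks, the \emph{sheets}, and $k$
bands lying in successive horizontal slabs. The $t$th band has one half-twist,
of the sign of $q(t)$; thus inverting a negative entry of $\qq$ gives its band a
positive twist. Bands may pierce sheets, but the positive \emph{embedded} band
$\sigma_{i,j}$, which joins the $i$th sheet to the $j$th, does not. The
\emph{slide} $(\dots,a,b,\dots)\mapsto(\dots,b,b^{-1}ab,\dots)$ does not change
$S(\qq)$. Every ribbon is some $S(\qq)$, and it is \emph{quasipositive} if $\qq$
can be chosen without negative entries.

Let $\nabla_n$ be $(\sigma_1,\dots,\sigma_{n-1})$ repeated $n$ times, so that
$\T_{n,n}=S(\nabla_n)$ \cite{R92}. Deleting entries, and then discarding unused
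last sheets, gives a subribbon. In particular $\T_{m,m}\preceq\T_{n,n}$ for
$m\le n$. Write $H=\T_{2,2}$ for the pushed-in positive Hopf annulus. A boundary
sum $S(\qq)\natural H$ is obtained by appending some $\sigma_{i,m+1}$ twice, so
it is quasipositive if $S(\qq)$ is.

The next lemma is the known half of the conjecture \cite[\S5]{R92}. The argument
sketched there passes through a union of components. Since that distinction
matters here, we give a proof by braids.

\begin{lemma}\label{qp}
Every quasipositive ribbon is a subribbon of $\T_{n,n}$ for all large $n$.
\end{lemma}

\begin{proof}
We first recall why $\nabla_m$ is slide-equivalent to all its conjugates. Let
$(a,\mathbf r)$ be a cyclic rotation of $\nabla_m$. Its product is central, so
sliding $a$ to the end gives $(\mathbf r,a)$. Sliding each entry of $\mathbf r$
past $a$ then gives $(a,a^{-1}\mathbf r a)$. Hence $\nabla_m$ is equivalent to
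its rotations and to its conjugates by its own entries, which generate $B_m$.

Now let $\qq$ consist of $k\ge1$ positive bands in $B_m$; the case $k=0$ is
clear. Each $q(t)$ is an entry of a conjugate of $\nabla_m$. So $\qq$ is a
subsequence of a sequence slide-equivalent to $\nabla_m$ repeated $k$ times. The
latter is a subsequence of $\nabla_n$ for $n\ge mk$.
\end{proof}

\section{}\label{disks}
The Disk Theorem rests on the fact that positive twisting preserves the class of
subribbons of Milnor fibers. It does not preserve quasipositivity.

\begin{lemma}\label{twist}
Let $S=S_0\cup b$, and let $S^+=S_0\cup b^+$ be obtained by giving $b$ a
positive twist. Then $S^+\preceq S\natural H$. If $S$ is a subribbon of some
$\T_{n,n}$, then $S^+$ is a subribbon of some $\T_{n',n'}$.
\end{lemma}

\begin{proof}
Place $b^+$ alongside $b$, separated from it by a thin strip, and attach both
bands to $S_0$. The result contains $S^+$ as a subribbon, by (\ref{order}). If
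instead $b$ is attached first, then three sides of the strip lie on $\Bd S$.
Shrinking the strip moves $b^+$ into a small ball, where it is a trivial band
with one positive twist. So the result is $S\natural H$.

Suppose $S\cup C=\T_{n,n}$, where $C$ has no local maxima. A generic point of
$\Bd S$ flows up $C$ to $\Bd\T_{n,n}$. The small band can be carried along this
flow line and attached last, so $S\natural H\preceq\T_{n,n}\natural H$. Now
apply \ref{qp}.
\end{proof}

Let $D$ be a ribbon disk with boundary $K$. Thicken it slightly to a $3$-ball
$N=D\times[0,1]$ which meets $S^3$ in the annulus $A=K\times[0,1]$. Then
$D^{\pm}=D\times\{0,1\}$, oriented as part of $\Bd N$, is a ribbon. Let
$c\subset A$ be a band running straight across $A$, and set
$\Wh(D)=D^{\pm}\cup c^+$. This ribbon disk is the positive Whitehead double of
$D$ (cf.\ \cite{GHKP}).

\begin{lemma}\label{double}
$\Wh(D)\preceq H$ for every ribbon disk $D$.
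\end{lemma}

\begin{proof}
The disk $D^{\pm}\cup c$ is parallel, through $N$, to the closure of
$A\setminus c$, which is a disk in $S^3$. So it is unknotted, and \ref{twist}
applies.
\end{proof}

Let $P_L(v,z)$ be the HOMFLY polynomial, normalized to be $1$ on the unknot and
to satisfy $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$. For a knot $K$, set
$p_K(v)=P_K(v,0)$. This is multiplicative under connected sum, is unchanged by
reversing $K$, and equals $2v^{\pm2}-v^{\pm4}$ for the two trefoils. If $L$ has
two components $K_1,K_2$ with linking number $\lambda$, then \cite{LMi}
\begin{equation}\tag{$*$}\label{lowest}
(zP_L)|_{z=0}=(v^{-1}-v)\,v^{2\lambda}\,p_{K_1}p_{K_2}.
\end{equation}
If $L$ is the closure of a braid in $B_m$ with exponent sum $e$, then the
Morton--Franks--Williams inequality \cite{Mo,FW} bounds the lowest power of $v$:
\begin{equation}\tag{$**$}\label{mfw}
e-m+1\le\operatorname{ord}_vP_L .
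\end{equation}

\begin{theorem}\label{defect}
Let $D$ be a ribbon disk bounded by the connected sum $K$ of $r\ge1$ square
knots. Then every band representation of a braid with closure $\Bd\Wh(D)$ has at
least $2r$ negative bands.
\end{theorem}

\begin{proof}
Consider one of the two new crossings of $c^+$. Switching it gives the unknot
$\Bd(D^\pm\cup c)$. Smoothing it cuts the band and gives $\Bd D^\pm$, which has
linking number zero. By the skein relation and \eqref{lowest},
\[
p_{\Bd\Wh(D)}=v^2+(1-v^2)\,p_K^2=v^2+(1-v^2)(5-2v^2-2v^{-2})^{2r}.
\]
So $\operatorname{ord}_vP_{\Bd\Wh(D)}\le-4r$. Suppose the representation lies in
$B_m$ and has $k_+$ positive and $k_-$ negative bands. Its closure is a knot, so
$k_++k_-\ge m-1$. By \eqref{mfw}, $-2k_-\le k_+-k_--m+1\le-4r$.
\end{proof}

Since $H\preceq\T_{n,n}$ for $n\ge2$, \ref{double} and \ref{defect} prove the
Disk Theorem.

A second family will be needed in \S\ref{covers}. Let $(B^3,\kappa)$ be the
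knotted arc obtained from a knot $J$ by removing a small ball. The
\emph{standard ribbon disk} for $J\mathbin{\#}-J$ is
$D_J=\kappa\times[0,1]\subset B^3\times[0,1]$; here $-J$ is the reversed mirror
image. The device of regarding a slab of a curve as a surface in a ball is taken
from \cite{KO}. The point below is that no maxima arise.

\begin{lemma}\label{product}
If $F$ is a Seifert surface for a knot $J$, then $D_J\preceq\tilde F$.
\end{lemma}

\begin{proof}
Decompose $F$ with a single $0$-handle. Then $\tilde F$ consists of an unknotted
disk in an inner ball and a cobordism in $S^3\times[0,1]$ having only saddles.
Let $B\subset S^3$ be a small ball, about a point of the boundary of the
$0$-handle, which misses the bands. The inner ball and $B\times[0,1]$ together
form an unknotted ball pair, attached to the rest along a $3$-ball with an
unknotted arc. Removing them does not change the diffeomorphism type of
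$(D^4,\tilde F)$. Therefore
\[
(D^4,\tilde F)\cong\bigl(B^3\times[0,2],\;C\cup(\kappa\times[1,2])\bigr),
\]
where $C\subset B^3\times[0,1]$ is a cobordism of arcs having only saddles.
Regard $B^3\times[0,1]$ as a collar attached to the bottom face of the ball
$B^3\times[1,2]$, and extend it by a product collar over the rest of the
boundary of that ball. The ball contains $D_J$. The collar contains $C$ upside
down, which again has only saddles.
\end{proof}

For example, the standard disk for the square knot is a subribbon of
$S(\sigma_1,\sigma_1,\sigma_1)\preceq\T_{3,3}$. By \eqref{mfw} it is not
quasipositive.

\section{PASSING BANDS THROUGH AN UNLINK}\label{passes}

A \emph{pass} changes a presentation $(U,\bb)$, inside a small ball, by pushing
the whole width of a band through an arc of $U$. Two presentations $(U,\bb)$ and
$(U',\bb')$ are \emph{similar} if some homeomorphism $U\cup\bb\to U'\cup\bb'$
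carries $U$ to $U'$, preserving orientation, and carries bands to bands. In
other words, they describe the same handle decomposition of the same abstract
surface.

\begin{lemma}\label{wind}
Choose a foot of a band $b$, and a side of that foot along $U$. By an isotopy
near the foot, $b$ can be made to wind once around $U$ on the chosen side, in
either sense. Undoing the winding by a pass leaves $b$ with one twist, which is
positive for one sense and negative for the other.
\end{lemma}

\begin{proof}
Take coordinates in which $U$ is the vertical axis, the core of $b$ is a
horizontal ray from the origin, and the width of $b$ is vertical. Turn a
neighborhood of the foot once around the axis. The core becomes a plane spiral
with one turn. Move the middle of the spiral slightly towards the chosen side,
keeping the width vertical. This is the required isotopy.

Now push the turn of the spiral across the axis. The core then lies on one side
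of $U$ and, seen from above, has a single curl. Straightening the curl puts a
full twist in the band. Reflection in the plane containing $U$ and the original
band reverses both the sense of the winding and the sign of the twist.
\end{proof}

\begin{lemma}\label{similar}
Similar presentations are related by ambient isotopies and passes.
\end{lemma}

\begin{proof}
After an ambient isotopy we may assume that $U=U'$ and that corresponding bands
agree near their feet. Corresponding cores are homotopic in $S^3$ relative to
their ends. A generic homotopy is an isotopy except at finitely many moments,
when a core crosses $U$ or a core. Carry thin bands along with the cores. A
crossing with $U$ is a pass.

A crossing of a band $b$ through a band $b'$, possibly equal to $b$, amounts to
giving $b$ a finger whose tip encircles $b'$. Slide the tip along $b'$ to a
foot, moving away from the base of the finger if $b'=b$. There two passes, one
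on each side of the foot, free the tip, and the finger can be retracted. So this
crossing too is achieved by passes.

Once the cores agree, corresponding bands differ by full twists, because both
are compatible with the orientation of $U$. These are removed by \ref{wind}.
\end{proof}

A \emph{meridian} of a band is a small circle around its whole width. If $M$ is
a union of disjoint oriented meridians of bands, then $(U\cup M,\bb)$ is a
presentation. By (\ref{components}), it presents the union of $R(U,\bb)$ with
unknotted disks. The next lemma is essentially Hayden's construction \cite{H19}.

\begin{lemma}\label{meridians}
If $(U',\bb')$ is obtained from $(U,\bb)$ by ambient isotopies and passes, then
$R(U\cup M,\bb)\preceq R(U',\bb')$ for some union $M$ of meridians of bands.
\end{lemma}

\begin{proof}
Induct on the number of passes. Perform the first pass by moving $U$ rather than
the band. This replaces $U$ by its sum $U_1$ with a meridian $\mu$ along a short
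band $c$. By induction, $R(U_1\cup M_1,\bb)\preceq R(U',\bb')$ for some union
$M_1$ of meridians. Slide these along their bands, away from $\mu$ and $c$. By
(\ref{order}) and (\ref{cancel}),
\[
R(U\cup\mu\cup M_1,\bb)\preceq R(U\cup\mu\cup M_1,\bb\cup\{c\})
=R(U_1\cup M_1,\bb).\qedhere
\]
\end{proof}

\section{}\label{char}
The numerical part of the Characterization Theorem for Ribbons holds with any
connected Seifert surface in place of $T_{n,n}$. Set $h(S)=b_1(S)-g(S)$. For a
connected surface with $k$ boundary circles, $h=g+k-1$.

\begin{theorem}\label{universal}
Let $F$ be a connected Seifert surface. A ribbon $S$ is a union of components of
a subribbon of $\tilde F$ if and only if $g(S)\le g(F)$ and $h(S)\le h(F)$. The
other components can be taken to be unknotted disks.
\end{theorem}

\begin{proof}
A $0$-handle, or a $1$-handle joining two components, changes neither $g$ nor
$h$. A $1$-handle with both feet on one boundary circle raises $h$ by one and
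fixes $g$. A $1$-handle joining two boundary circles of one component raises $g$
by one and fixes $h$. A ribbon is obtained from any subribbon by adding $0$- and
$1$-handles, and $g$ and $h$ are non-negative and additive over components. So
the inequalities are necessary.

Conversely, assume the inequalities, and let $S=R(U,\bb)$. Attach $1$-handles to
the abstract surface $S$ in three stages. First make it connected. Next raise
$h$ to $h(F)$. There are now $h(F)-g(S)+1\ge g(F)-g(S)+1$ boundary circles, so
we can finally raise $g$ to $g(F)$. The result is diffeomorphic to $F$. Arrange
that all feet lie on the $0$-handles, and transport the handle decomposition to
$F$. By (\ref{seifert}) it presents $\tilde F$. Deleting the added bands leaves
a presentation $(U',\bb')$ similar to $(U,\bb)$. By \ref{similar} and
\ref{meridians},
\[
R(U\cup M,\bb)\preceq R(U',\bb')\preceq\tilde F
\]
for some union $M$ of meridians.
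\end{proof}

\begin{theorem}\label{onedisk}
For every ribbon $S$ there is an unknotted disk $E$, disjoint from $S$, such
that $S\cup E$ is a subribbon of a quasipositive ribbon.
\end{theorem}

\begin{proof}
Let $S=S(\qq)$, with $\qq$ in $B_m$, and let $b_1,\dots,b_r$ be its negative
bands. Choose a foot of each $b_i$, say on the sheet numbered $s(i)$. Form a
band representation $\qq'$ in $B_{m+1}$ by inverting each negative entry and
inserting $\sigma_{s(i),m+1}$ directly after it. Then $S(\qq')$ is
quasipositive. In it, $b_i$ has become $b_i^+$, and next to the chosen foot of
$b_i^+$ is a foot of a new embedded band $e_i$ leading to the last sheet.

By \ref{wind}, isotope $b_i^+$ so that it winds once around the boundary of its
sheet between these two feet. Choose the sense for which undoing the winding by
a pass gives a negative twist. The wound band pierces the sheet in one new arc,
close to the boundary. Let $E_i$ be a thin half-disk in the sheet, with its
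straight side on the boundary, which contains this arc and the foot of $e_i$ but
meets the bands nowhere else. By (\ref{cancel}), we may regard $E_i$ as a
separate $0$-handle, joined to the rest of the sheet by a band $c_i$ along its
curved side.

Delete the bands $c_i$ to obtain a subribbon of $S(\qq')$. The last sheet, the
bands $e_i$ and the half-disks $E_i$ form an embedded disk in $S^3$, so they
present an unknotted disk $E$. The other components are presented by the first
$m$ sheets, with the $E_i$ removed, and the remaining bands. Removing $E_i$
moves the boundary of the sheet across the wound band. This is the pass that
undoes the winding, so it turns $b_i^+$ back into $b_i$. Hence the other
components form $S$.
\end{proof}

The surface $T_{n,n}$ is connected, with $n$ boundary circles and
$b_1=(n-1)^2$. So $g(T_{n,n})=\binom{n-1}2$ and $h(T_{n,n})=\binom n2$. The
Characterization Theorem for Ribbons now follows from \ref{universal},
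\ref{onedisk} and \ref{qp}.

\section{CYCLIC BRANCHED COVERS}\label{covers}

Say that a ribbon $S$ is \emph{cut from a curve} if $(D^4,S)$ is diffeomorphic,
preserving orientations, to $(B,B\cap\Gamma)$, where $\Gamma\subset\C^2$ is a
non-singular algebraic curve and $B\subset\C^2$ is a smoothly embedded ball with
boundary transverse to $\Gamma$. Every subribbon of $\T_{n,n}$ is cut from a
curve.

Obstructions that are invariant under concordance, such as those of \cite{BR},
say nothing about disks. We use instead the adjunction inequality in the
$p$-fold cyclic cover $W_p(S)$ of $D^4$ branched along $S$. Double covers are
used in a similar way in \cite{H21}, for surfaces other than disks. For a disk,
$W_p$ is a rational homology ball whenever $p$ is a prime power, so other values
of $p$ are essential here.

\begin{lemma}\label{handles}
Let $S$ be presented with $k$ bands. Then $D^4$ is obtained from a submanifold
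$V\supset S$ by attaching $k$ two-handles away from $S$, in such a way that
\begin{enumerate}
\item[(a)] the preimage of $V$ in $W_p(S)$ is built from $0$- and $1$-handles;
\item[(b)] raising the framing of every $2$-handle by $j$ changes $(D^4,S)$ into
$(D^4,S(-j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=R(U,\bb)$. Start from a ball containing the pushed-in disks bounded by
$U$. For each $b\in\bb$, attach a pair of $1$-handles
$(D^1\times D^3,D^1\times D^1)$ along small balls about the feet of $b$. Call
the resulting $4$-manifold $V$. Then attach a $2$-handle along a curve which
runs once over the $1$-handle, parallel to the band in it, and returns along the
core of $b$.

These two handles cancel. The cancellation carries the band in the $1$-handle to
a band with the same core as $b$, and for a suitable framing this band is $b$.
Raising the framing by one adds a right-handed, hence negative, twist. This
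proves (b). The cyclic cover of a ball branched along pushed-in disjoint disks
is a boundary sum of copies of $S^1\times D^3$, and each pair of $1$-handles is
covered by a single $1$-handle. This proves (a).
\end{proof}

Each $2$-handle lifts to $p$ two-handles of $W_p(S)$. For $x\in H_2(W_p(S))$,
let $\|x\|$ be the sum of the absolute values of the intersection numbers of $x$
with the $pk$ cocores. By (a), $\|x\|>0$ whenever $x\ne0$.

We need three published results.
\begin{itemize}
\item A compact subset of a Stein surface has a neighborhood which embeds
holomorphically in a closed K\"ahler surface $Z$ with $b_2^+(Z)>1$
\cite[\S3]{LMa}.
\item For such $Z$, with canonical class $K_Z$, the manifold
$Z\mathbin{\#}N\CPbar$ has Seiberg--Witten simple type, and all the classes
$\pm K_Z\pm\epsilon_1\pm\dots\pm\epsilon_N$ are basic, where the $\epsilon_i$
are the classes of the exceptional spheres \cite[\S2.4]{GS}.
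\item In a closed $4$-manifold of simple type with $b_2^+>1$, a closed connected
embedded surface $\Sigma$ of positive genus satisfies
$\Sigma\cdot\Sigma+|\beta\cdot\Sigma|\le 2g(\Sigma)-2$ for every basic class
$\beta$ \cite[\S2.4]{GS}, \cite{OS}.
\end{itemize}

\begin{lemma}\label{adjunction}
Suppose that $j\ge0$ and that $S(-j)$ is cut from a curve. Then every closed
connected surface $\Sigma\subset W_p(S)$ of positive genus satisfies
\[
\Sigma\cdot\Sigma+j\,\|[\Sigma]\|\le 2g(\Sigma)-2 .
\]
\end{lemma}

\begin{proof}
For each $2$-handle of \ref{handles}, attach $j$ further $2$-handles to $D^4$,
with framing $-1$, along the boundaries of $j$ parallel cocores. Each of these
cocores is thereby completed to a sphere of square $-1$ disjoint from $S$.
Blowing down the spheres raises each original framing by $j$, and so gives
$(D^4,S(-j))$. Each sphere lifts to $p$ spheres in the branched cover. Hence
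\[
W_p(S)\subset W_p(S(-j))\mathbin{\#}N\CPbar,\qquad N=pkj,
\]
and the exceptional spheres meet $W_p(S)$ in $j$ parallel copies of each of its
cocores. Thus $\sum_i|\epsilon_i\cdot\Sigma|=j\,\|[\Sigma]\|$.

Let $S(-j)$ be cut from the curve $\{f=0\}$, with $f$ reduced. Then $W_p(S(-j))$
is a compact subset of $\{u^p=f(z,w)\}\subset\C^3$, which is a non-singular
affine surface and so is Stein. It follows that
$\Sigma\subset Z\mathbin{\#}N\CPbar$ for some $Z$ as above. Apply the adjunction
inequality to the basic class whose terms all pair non-negatively with $\Sigma$.
\end{proof}

\begin{proof}[Proof of the Threshold Theorem]
(i) Suppose the Alexander polynomial of $\Bd D$ vanishes at a $p$th root of
unity. By Fox's formula for the homology of cyclic branched covers,
$\Bd W_p(D)$ has positive first Betti number. So $W_p(D)$ is not a rational
homology ball. It has Euler characteristic $p-(p-1)=1$ and no handles of index
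greater than $2$, so its first and second Betti numbers are equal, and therefore
positive. Represent a nonzero class in $H_2(W_p(D))$ by a closed connected
surface of positive genus. The inequality of \ref{adjunction} fails for all
large $j$.

(ii) Let $J$ be the $(a,b)$ torus knot, with $a,b\ge2$, and let $F$ be its fiber
surface, which is quasipositive. By \ref{product} and \ref{qp}, $D=D_J$ is a
subribbon of some $\T_{n,n}$. By \ref{twist}, so is $D(j)$ for every $j\ge0$.

Now take $p=ab$. Then $W_p(D)=Y\times[0,1]$, where $Y$ is the $p$-fold cyclic
cover of $B^3$ branched along $\kappa$. The monodromy of $J$ is freely isotopic
to a map of period $ab$, so the unbranched part of $Y$ contains $F\times S^1$.
Let $\gamma,\gamma'\subset F$ be simple closed curves meeting transversely in
one point. The torus $\Sigma=\gamma\times S^1$ meets $\gamma'$ once in $Y$, so
$[\Sigma]\ne0$. It lies in a level of $Y\times[0,1]$, so $\Sigma\cdot\Sigma=0$.
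If $D(-j)$ were cut from a curve for some $j\ge1$, then \ref{adjunction} would
give $j\,\|[\Sigma]\|\le0$, a contradiction.
\end{proof}

\begin{remark}
For the trefoil, with the usual one-band presentation of $D_J$, the knots
$\Bd D(j)$ are the pretzel knots $P(3,-3,2j)$, and the cover used is $6$-fold.
The theorem concerns these particular disks. It makes no claim about other disks
with the same boundaries.
\end{remark}

\section{A QUESTION ABOUT SEIFERT SURFACES}\label{open}

The disks which are subribbons of some $\T_{n,n}$ form a class strictly larger
than the quasipositive disks and strictly smaller than the ribbon disks. I do
not have an intrinsic description of this class. Moreover, a disk with knotted
boundary is never the push-in of a Seifert surface, and I have not been able to
decide the following special case of Rudolph's conjecture.

\begin{question}
If the push-in of a Seifert surface $F$ is a subribbon of some $\T_{n,n}$, must
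$F$ be quasipositive?
\end{question}

Annuli show what an affirmative answer would involve. Let $A(K,t)$ be the
annulus with core $K$ and framing $t$. Thickening a concordance from $K$ to $K'$
shows that the push-in of $A(K',t)$ is the union of the push-in of $A(K,t)$ with
two parallel copies of the concordance.

First take $K$ to be the square knot, $K'$ the unknot, and $t=-1$. Then the
push-in of $A(K,-1)$ is cut from $\T_{2,2}$ by a smooth ball, although
\eqref{lowest} and \eqref{mfw} show that it is not quasipositive. So any proof
must use the absence of local maxima, which the method of \S\ref{covers} does
not do.

Next take a concordance without local maxima. The annulus $A(K,t)$ is
quasipositive exactly when $t$ is at most the maximal Thurston--Bennequin number
$\overline{tb}(K)$ \cite{R95}. An affirmative answer would therefore imply that
$\overline{tb}(K')\le\overline{tb}(K)$ whenever there is such a concordance from
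$K$ up to $K'$.

\end{document}
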